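\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{defi}[prop]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\MA}{\mathcal M}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title[K\"ahler metrics with fast average curvature decay]{Complete K\"ahler metrics with nonnegative Ricci curvature and fast decay of average scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C55; Secondary: 53C21, 32W20}
\keywords{Gap theorem, nonnegative Ricci curvature, complex Monge-Amp\`ere equation, H\'enon map}

\begin{abstract}
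In this paper, we construct on $\C^n$, for every $n\ge4$, a complete K\"ahler metric with nonnegative Ricci curvature which is not Ricci flat, although the average of its scalar curvature on the ball of radius $r$ is $O(r^{-2}(\log r)^{-\gamma})$ for some $\gamma>0$. As a consequence, a gap conjecture of Gang Liu is false in these dimensions. The Ricci potential of the metric is built from the Green function of a H\'enon map.
\end{abstract}

\maketitle

\section{Introduction}

Gap theorems say that nonnegative curvature on a complete non-compact manifold cannot decay too fast unless it vanishes. For K\"ahler manifolds with nonnegative bisectional curvature, the first such theorem is due to Mok, Siu and Yau \cite{MSY}. Ni found the optimal form: the manifold is flat if the average of the scalar curvature $R$ on balls of radius $r$ is $o(r^{-2})$ \cite{N}. Ni and Niu extended this to nonnegative orthogonal bisectional curvature together with nonnegative Ricci curvature \cite{NN}. On the other hand, Deng and Zhu showed that on an expanding or steady gradient K\"ahler-Ricci soliton, nonnegative Ricci curvature and the same decay already force Ricci flatness \cite{DZ}. The following conjecture of Liu predicts that no soliton structure is needed \cite[Conjecture 2]{L1}.

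\begin{conj}[Liu]\label{conj}
Let $(M^n,g)$ be a complete non-compact K\"ahler manifold with nonnegative Ricci curvature and let $p\in M$. If
\begin{equation}\label{decay}
\liminf_{r\to\infty}\frac{r^2}{\vol(B_r(p))}\int_{B_r(p)}R\,{\rm dv}=0,
\end{equation}
then $g$ is Ricci flat.
\end{conj}

Liu proved the conjecture when the asymptotic volume ratio is close to $1$, and when $M$ has Euclidean volume growth and quadratic curvature decay \cite{L1}; see \cite{L2} for further rigidity results. Recently Deng and Ji showed that the soliton structure can indeed be removed from the Ricci pinching corollary of \cite{DZ}, see \cite{DJ}. Our aim is to show that it cannot be removed from the gap theorem. The Ricci form of our example is explicit.

\begin{defi}\label{def-u}
On $\C^n$ define polynomials
\begin{equation}\label{rec}
p_0=x_1\cdots x_{n-1},\qquad p_1=x_n,\qquad p_{l+1}=p_l^2-p_{l-1}\quad(l\ge1).
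\end{equation}
Put $M_l=\max(1,|p_{l-1}|,|p_l|)$ and $G=\lim_{l\to\infty}2^{-l}\log M_l$. Fix a smooth convex function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. For $\kappa>0$ we set
$$u=\kappa\chi(G).$$
\end{defi}

The function $2G$ is the pull-back by $(p_0,p_1)$ of the Green function of the H\'enon map $(\xi,\eta)\mapsto(\eta,\eta^2-\xi)$. Hence $G$ is continuous and plurisubharmonic (psh), and it is pluriharmonic where it is positive \cite{BS}. So $u$ is smooth and psh. We write $\det(\ddb f)$ for the determinant of the complex Hessian of $f$.

\begin{theo}\label{main}
Let $n\ge4$ and
$$0<\gamma<\gamma_n=\frac{\log2}{\log\frac{2n-3}{n-3}}.$$
For every sufficiently small $\kappa>0$, the equation $\det(\ddb\psi)=e^{-u}$ has a smooth strictly psh solution on $\C^n$ such that $\omega=\sqrt{-1}\ddb\psi$ is complete. The Ricci curvature of $\omega$ is nonnegative and not identically zero. For all $r\ge2$,
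\begin{equation}\label{main-decay}
\frac{1}{\vol(B_r(0))}\int_{B_r(0)}R\,{\rm dv}\le\frac{C}{r^2(\log r)^\gamma}
\end{equation}
and
\begin{equation}\label{main-vol}
\vol(B_r(0))\ge\frac{r^{2n}}{C(\log r)^{n-2}}.
\end{equation}
\end{theo}

We note that $\gamma_4=\log2/\log5$ and that $\gamma_n\to1$ as $n\to\infty$. Theorem \ref{main} gives at once

\begin{cor}\label{cor}
Conjecture \ref{conj} is false in every complex dimension $n\ge4$. It remains false if the lower limit in (\ref{decay}) is replaced by a limit, $M$ is biholomorphic to $\C^n$, and the volume grows faster than $r^{2n-\epsilon}$ for every $\epsilon>0$.
\end{cor}

We do not decide the conjecture for $n=2,3$, or under the extra assumption of Euclidean volume growth.

In \cite{DZ}, the self-similarity of the soliton makes the logarithm of the volume form change at a fixed rate, and Green's formula compares this rate with the average of the scalar curvature. We use such a comparison in Section 5 to estimate the scalar curvature. In our example, the discrete self-similarity (\ref{rec}) halves the rate at each step.

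The picture behind the proof is the following. On the $j$-th range of scales, $\omega$ resembles the flat orbifold $\C\times\{x_1\cdots x_{n-1}=w^{2^j}\}$. The polynomial $p_{j+1}$ is the coordinate on the factor $\C$ and grows linearly, while $p_j$ is a multiple of $w$ and grows with degree $n-1$. Since $u$ is roughly $\kappa2^{-j-1}\log|p_{j+1}|$, its slope with respect to $\log r$ is of order $2^{-j}$. Because $n-1>2$, the function $p_j$ eventually catches up with $p_{j+1}^2$, and then the next range begins.

A single transition of this kind resembles the Calabi-Yau metrics on $\C^n$ of Li, Conlon-Rochon and Sz\'ekelyhidi \cite{Li}, \cite{CR}, \cite{S1}, but we use no gluing. We renormalize potentials from large scales to small ones, as Caffarelli did for the real Monge-Amp\`ere equation \cite{Ca}. The idea of doing so near a singular cone by means of a non-concentration estimate comes from Sz\'ekelyhidi \cite{S2} and Chiu-Sz\'ekelyhidi \cite{CS}. Their estimates assume non-collapsing. Ours must be independent of the order of the orbifold group, and we obtain them from an explicit barrier.

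Section 2 introduces the charts and the barrier. Section 3 proves a compactness theorem for potentials, which is iterated in Section 4. Theorem \ref{main} is proved in Section 5.

\section{Charts associated to the H\'enon map}

In this section, we set up coordinates in which $\C^n$ is close to a flat orbifold. Throughout the paper $k=n-1\ge3$ and $0<\kappa\le\frac1{8k}$.

Let $\mathbb T$ be the group of diagonal unitary transformations of $(x_1,\dots,x_k)$ with determinant one. Let $\mathcal G\subset U(n)$ be generated by $\mathbb T$, the permutations of $x_1,\dots,x_k$, and the map which multiplies $x_1,\dots,x_k$ by $e^{2\pi\sqrt{-1}/(3k)}$ and $x_n$ by $e^{-2\pi\sqrt{-1}/3}$. The last map multiplies $p_l$ by $e^{(-1)^l2\pi\sqrt{-1}/3}$. The word \emph{invariant} refers to $\mathcal G$. In particular $u$ is invariant.

Since $M_{l+1}\le2M_l^2$, we have
\begin{equation}\label{G-up}
G\le2^{-l}\log(2M_l).
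\end{equation}
If $|p_l|\ge\max(3,|p_{l-1}|)$, then $|p_{l+1}|\ge\frac23|p_l|^2\ge|p_l|$. By induction,
\begin{equation}\label{G-low}
G\ge2^{-l}\log(\tfrac23|p_l|)>0\qquad\text{if }|p_l|\ge\max(3,|p_{l-1}|).
\end{equation}
Thus $u$ is not constant. It vanishes near the origin, so it is not pluriharmonic.

\begin{defi}
A chart is a triple $\sigma=(j,a,b)$, where $j\ge0$ is an integer and $0<a/2\le b\le2a$. We associate to it the numbers $N=2^j$, $\tau=e^{b-2a}\le1$, $\nu=e^{a-2b}\le1$, and the functions
$$z=e^{-b}p_{j+1},\qquad w=e^{-a}p_j,\qquad s_i=e^{-a/k}|x_i|^{1/N}\quad(1\le i\le k),$$
$$h=z^2-\nu w,\qquad\Pi=s_1\cdots s_k,\qquad\rho_\sigma^2=|z|^2+\sum s_i^2.$$
We write $D_\sigma=\{\rho_\sigma\le1\}$.
\end{defi}

By (\ref{rec}), $p_{j+2}=e^{2b}h$, and $p_{j-1}=e^{2a}(w^2-\tau z)$ if $j\ge1$. Running the recursion backwards, we see that $e^{-Na}p_0$ is a polynomial in $(z,w)$ which is monic of degree $N$ in $w$. Let $w_1(z),\dots,w_N(z)$ be its roots. Then
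\begin{equation}\label{Pi}
\Pi=\prod_{l=1}^N|w-w_l(z)|^{1/N}.
\end{equation}
It follows that $D_\sigma$ is compact.

\begin{lem}\label{henon}
Let $K\ge3$ and $\delta>0$. The following hold uniformly in $j$.

{\rm(i)} If $a$ and $1/\tau$ are large enough, then $|w_l(z)|\le\delta$ for $|z|\le K$. Hence $\big|\Pi-|w|\big|\le\delta$ on $\{|z|\le K\}$.

{\rm(ii)} Put $u_\sigma=u-\kappa\chi(2^{-j-1}b)$. There is $C=C(K)$ such that on $\{|z|,|w|\le K\}$,
\begin{gather}
2\log|h|-C\le2^{j+2}G-2b\le C,\label{G-chart}\\
\kappa2^{-j}(\log|h|-C)\le u_\sigma\le C\kappa2^{-j}.\label{u-chart}
\end{gather}
Moreover $G>0$ at the points of this set where $|h|\ge Ke^{-b}$.
\end{lem}

\begin{proof}
(i) The case $j=0$ is trivial. Let $j\ge1$, $|z|\le K$ and $|w|\ge\delta$. For large $a$ and $1/\tau$ we have $|p_{j-1}|\ge\frac12e^{2a}|w|^2\ge\max(3,|p_j|)$. The recursion (\ref{rec}) has the same form when read backwards. So $|p_0|\ge|p_{j-1}|>0$, and $w$ is not a root.

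(ii) The upper bound in (\ref{G-chart}) is (\ref{G-up}) with $l=j+2$. If $|h|\ge Ke^{-b}$, the lower bound and $G>0$ follow from (\ref{G-low}) with $l=j+2$. Otherwise the lower bound follows from $G\ge0$. Since $0\le\chi'\le1$, we get (\ref{u-chart}).
\end{proof}

The \emph{model space} is a second copy of $\C^n$, with coordinates $(z,y_1,\dots,y_k)$, on which we put $w=y_1\cdots y_k$. We compare the two spaces through the proper maps to $\mathcal E=\C^2\times[0,\infty)^k$,
$$\pi_\sigma=(z,w,s_1,\dots,s_k),\qquad\pi(z,y)=(z,w,|y_1|,\dots,|y_k|).$$
A function on $\mathcal E$ will also be regarded as a function on either space. The fibres of $\pi$ are the orbits of $\mathbb T$.

Let $\Phi_\sigma$ be the holomorphic map from the subset $\{w\ne0\}$ of the model space to $\C^n$ which preserves $z$ and $w$ and satisfies $x_i=(e^{a/k}y_i)^N$ for $i<k$. It is well defined, since $(z,w)$ determines $(p_0,p_1)$, and hence $x_k$ and $x_n$. It is $N^{k-1}$-to-one onto its image and it sends $\mathbb T$-orbits to $\mathbb T$-orbits. As $dp_0\wedge dp_1=dp_j\wedge dp_{j+1}$, we have
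\begin{equation}\label{jac}
dx_1\wedge\dots\wedge dx_n=\pm e^{a+b}\,dz\wedge dw\wedge d\log x_1\wedge\dots\wedge d\log x_{k-1}.
\end{equation}
So the Jacobian of $\Phi_\sigma$ is $\pm N^{k-1}e^{a+b}$. Define
$$I_\sigma=N^{2k-2}e^{2a+2b-\kappa\chi(2^{-j-1}b)},\qquad\MA_\sigma(f)=I_\sigma e^u\det(\ddb f).$$
Then
\begin{equation}\label{pull}
\MA_\sigma(f)\circ\Phi_\sigma=e^{u_\sigma\circ\Phi_\sigma}\det\big(\ddb(f\circ\Phi_\sigma)\big).
\end{equation}

The next lemma gives our barrier. The constant in it does not depend on $N$.

\begin{lem}\label{barrier}
The function
$$\varrho_\sigma=|z|^2+|w|^2+\sum_{i=1}^ks_i+\frac1N\sum_{l=1}^N|w-w_l(z)|+\sum_\pm|z\pm\sqrt{\nu w}|$$
is continuous, invariant and psh, and it is smooth off an algebraic hypersurface. At its smooth points in $\{|z|,|w|,s_i\le K\}$,
\begin{equation}\label{barrier-est}
\MA_\sigma(\varrho_\sigma)\ge c(n,K)\,(\Pi|h|)^{-\frac1{8k}}.
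\end{equation}
\end{lem}

\begin{proof}
Continuity and invariance are clear. Off $\{p_0wh=0\}$ and the branch locus of the roots, each term is locally smooth and psh. So $\varrho_\sigma$ is psh everywhere.

At such a point, assume by symmetry that $s_k$ is the smallest $s_i$, and discard the psh term $s_k$. We use the coordinates $z$, $w$ and $N^{-1}\log x_i$, $i<k$. By (\ref{jac}), $\MA_\sigma$ is $e^{u_\sigma}$ times the determinant of the complex Hessian in these coordinates. The Hessian of the remaining terms has two blocks. The block coming from the $s_i$ has determinant
$$4^{1-k}s_1\cdots s_{k-1}\ge4^{1-k}\Pi^{1-\frac1k}.$$
The $(z,w)$-block is the identity plus a nonnegative matrix, so its determinant is at least the trace of that matrix. By (\ref{Pi}) and the arithmetic-geometric mean inequality, this trace is at least
$$\frac1{4N}\sum_l\frac1{|w-w_l|}+\frac14\sum_\pm\frac1{|z\pm\sqrt{\nu w}|}\ge\frac1{4\Pi}+\frac1{2|h|^{1/2}}\ge\frac14\,\Pi^{-1+\frac1{2k}}|h|^{-\frac1{4k}}.$$
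Finally $e^{u_\sigma}\ge c|h|^{1/(8k)}$ by (\ref{u-chart}), and $\Pi$ is bounded. This gives (\ref{barrier-est}).
\end{proof}

We call a sequence of charts $\sigma_m$ and parameters $\kappa_m$ \emph{degenerating} if
$$a_m\to\infty,\qquad\tau_m\to0,\qquad\kappa_m\to0,$$
and $\nu_m$ converges to some $\nu\in[0,1]$. There is no condition on $j_m$. We write $\pi_m,\Phi_m$ for the corresponding maps, and $Z=\{w(z^2-\nu w)=0\}$ in the model space. Lemma \ref{henon} has three consequences.
\begin{itemize}
\item $\pi_m\circ\Phi_m\to\pi$ locally uniformly on $\{w\ne0\}$.
\item If $\pi_m(X_m)\to P$, then $P$ is in the image of $\pi$. If also $w(P)\ne0$, then for large $m$ we have $X_m=\Phi_m(q_m)$, with $q_m$ in a fixed compact subset of $\{w\ne0\}$.
\item $u_{\sigma_m}\circ\Phi_m\to0$ in $C^\infty_{\rm loc}$ off $Z$.
\end{itemize}
For the last one, note that the middle term of (\ref{G-chart}) is locally bounded and pluriharmonic there, and that all derivatives of $\chi$ are bounded.

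\begin{lem}\label{shilov}
Let $P$ be in the image of $\pi$, and let $V$ be an open neighborhood of $P$ in $\mathcal E$. There are a neighborhood $V'$ of $P$ and a compact set $E\subset\pi^{-1}(V)\cap\{w\ne0\}$ with the following property. For any degenerating sequence, all large $m$, and every continuous psh function $f$ on $\pi_m^{-1}(V)$,
$$\sup_{\pi_m^{-1}(V')}f\le\sup_Ef\circ\Phi_m.$$
\end{lem}

\begin{proof}
This is clear if $w(P)\ne0$. Let $P=(z^0,0,s^0)$. The set $\mathcal I=\{i:s_i^0=0\}$ has $d\ge1$ elements. Choose $\delta<1$ such that $s^0_i\ge2\delta$ for $i\notin\mathcal I$, and such that the box $\{|z-z^0|,|w|,|s_i-s_i^0|\le2\delta\}$ lies in $V$. Put
$$V'=\{|z-z^0|<\delta,\ |s_i-s_i^0|<\delta,\ |w|<\delta^k/2\}.$$
Given $X\in\pi_m^{-1}(V')$, consider the algebraic set on which $z$ and the $x_i$, $i\notin\mathcal I$, $i\le k$, take the same values as at $X$. Its components have dimension at least $d$. The $d+1$ inequalities $|w|\le\delta^k/2$ and $s_i\le\delta$, $i\in\mathcal I$, cut out a compact analytic polyhedron in it.

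Take a maximum point of $f$ on this polyhedron at which as many of the inequalities as possible are equalities. There are at least $d$ equalities. Otherwise there is an affine curve through the point on which the corresponding holomorphic functions are constant, and the maximum principle on this curve gives a maximum point with one more equality.

We cannot have $s_i=\delta$ for all $i\in\mathcal I$, since then $\Pi\ge\delta^k$, contrary to Lemma \ref{henon}(i). Hence $|w|=\delta^k/2$ at the maximum point. We take for $E$ the part of the $\pi$-preimage of the box where $|w|=\delta^k/2$.
\end{proof}

\section{Compactness of K\"ahler potentials}

In this section, we study smooth strictly psh solutions of
\begin{equation}\label{MA}
\MA_\sigma(\varphi)=e^{\theta+\beta\varphi},\qquad\theta\in\mathbb R,\quad0\le\beta\le1.
\end{equation}
Norms and the complex Laplacian $\Delta$ are taken with respect to $\omega=\sqrt{-1}\ddb\varphi$. Thus $\Delta\varphi=n$ and $\Ric(\omega)=\sqrt{-1}\ddb u-\beta\omega\ge-\omega$. We shall use two known results.

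\smallskip
(R1) If a bounded psh function on a Euclidean ball has bounded Euclidean Laplacian, and the determinant of its complex Hessian is positive and H\"older continuous, then it satisfies interior $C^{2,\alpha}$ estimates \cite{W}. The statement in \cite{W} is for $C^2$ functions. The proof rewrites the equation as a concave uniformly elliptic one, and so applies to $W^{2,p}$ solutions with $p>2n$, which are viscosity solutions. Higher regularity follows from the Schauder theory.

(R2) If $f$ is smooth and positive on a closed Euclidean ball, there is a smooth psh function $\Psi\le0$ on it with $\det(\ddb\Psi)=f$ and $\sup|\Psi|\le C\|f\|_{L^2}^{1/n}$, where $C$ depends only on the ball \cite{CKNS}, \cite{K}.

\begin{lem}\label{schwarz}
Suppose that $\Ric\ge-\omega$ near the closure of a relatively compact open set $O$. Let $\zeta$ be smooth, positive on $O$ and zero on $\partial O$. Let $f$ be real and pluriharmonic near $\overline O$. If $\zeta,|\partial\zeta|,|\Delta\zeta|,|f|\le K$ on $O$, then $\zeta|\partial f|\le C(K)$ on $O$.
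\end{lem}

\begin{proof}
The form $\partial f$ is holomorphic, so $\Delta\log|\partial f|^2\ge-1$ by the Bochner formula. At a maximum point of $\log|\partial f|^2+2\log\zeta+f^2$ we get $0\ge-1-C\zeta^{-2}+2|\partial f|^2$. The lemma follows.
\end{proof}

\begin{defi}
A function $\varphi$ is standard in the chart $\sigma$ if it is an invariant solution of (\ref{MA}) near $D_\sigma$ with $|\theta|<1$ and $\varphi(0)=0$, and
$$|\varphi-\rho_\sigma^2|<\tfrac1{10},\qquad|\partial\varphi|^2<5\qquad\text{on }D_\sigma.$$
\end{defi}

\begin{prop}\label{compact}
Let $(\sigma_m,\kappa_m)$ be a degenerating sequence. Let $W_0\subset W$ be bounded open neighborhoods of $0$ in $\mathcal E$, with $W\cap\{z=w=0\}$ star-shaped about $0$, and let $W'\subset W$ be compact. Suppose that the sets $U_m=\pi_m^{-1}(W)$ are invariant and carry invariant solutions $\varphi_m$ of (\ref{MA}), with constants $\theta_m,\beta_m$, such that for some $K$ and $\ell$,
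\begin{itemize}
\item[(a)] $|\theta_m|+|\varphi_m|+|\partial\varphi_m|^2\le K$;
\item[(b)] $\varphi_m\ge\ell$ outside $\pi_m^{-1}(W')$, and $\varphi_m\le\ell-\frac12$ on $\pi_m^{-1}(W_0)$.
\end{itemize}
After passing to a subsequence, there are $a^*,b^*\in\mathbb R$ with the following property. For every large $L$ and all $m\ge m(L)$, the function $e^{2L}(\varphi_m-\varphi_m(0))$ is standard in the chart
$$\sigma_m'=(j_m,\ a_m-kL+a^*,\ b_m-L+b^*),$$
and $D_{\sigma_m'}\subset\pi_m^{-1}(W_0)$.
\end{prop}

\begin{proof}
We may assume that $\theta_m\to\theta$ and $\beta_m\to\beta$. Put $U=\pi^{-1}(W)$.

\textbf{Convergence off $Z$:} Lemma \ref{schwarz} with $\zeta=\ell-\varphi_m$ bounds $|\partial z|$ and $|\partial w|$ on $\{\varphi_m\le\ell-\delta\}$, for each $\delta>0$. We apply it again with
$$\zeta=(\ell-\delta-\varphi_m)(|w|^2-\delta^2),\qquad f=\log s_i,$$
on the set where both factors of $\zeta$ are positive. There $f$ is bounded, since $\Pi\ge\delta/2$ for large $m$. Thus we bound the inverse of $\Phi_m^*\omega_m$ in the coordinates $z,w,\log y_1,\dots,\log y_{k-1}$. The determinant is bounded away from $\{h=0\}$, by (\ref{pull}) and (\ref{u-chart}). Hence, with $\omega_E$ the Euclidean form of the model space, for each $\delta>0$ and large $m$,
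\begin{equation}\label{equiv}
C_\delta^{-1}\omega_E\le\Phi_m^*\omega_m\le C_\delta\omega_E\qquad\text{where }\varphi_m\le\ell-\delta,\ |wh|\ge\delta.
\end{equation}
The condition $\kappa_m\to0$ was not used for (\ref{equiv}).

A subsequence of $\varphi_m\circ\Phi_m$ converges in $L^1_{\rm loc}(U\setminus\{w=0\})$ to a bounded $\mathbb T$-invariant psh function. It extends to a psh function $\varphi$ on $U$. The open set $\Omega=\{\varphi<\ell\}$ satisfies $\pi^{-1}(W_0)\subset\Omega\subset\pi^{-1}(W')$. By Hartogs' lemma, (\ref{equiv}) and (R1), the convergence is smooth on $\Omega\setminus Z$. There
\begin{equation}\label{limit}
\det(\ddb\varphi)=e^{\theta+\beta\varphi},\qquad|\partial\varphi|^2\le K.
\end{equation}
By (a) and (\ref{equiv}), the functions $\min(\varphi_m\circ\Phi_m,\ell-\delta)$ are locally uniformly Lipschitz on $U\setminus Z$. So they converge locally uniformly there to $\min(\varphi,\ell-\delta)$. In particular, we have the following.
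\begin{itemize}
\item[$(*)$] If $\varphi_m(X_m)\le\ell-\delta$ and $|wh|(X_m)\ge\delta$, then along a subsequence $X_m=\Phi_m(q_m)$ with $q_m\to q\in\Omega\setminus Z$.
\end{itemize}

\textbf{Smoothness across $Z$:} We estimate the Euclidean Laplacian of $\varphi$ through the difference quotient used in \cite{BT}, \cite{BD}, with the help of an auxiliary Monge-Amp\`ere equation as in \cite{CC}.

Let $S$ be a constant positive Hermitian matrix with determinant one. Applying the arithmetic-geometric mean inequality to $\varphi_m\circ\Phi_m$ and passing to the limit, we get
$${\rm tr}(S\,\ddb\varphi)\ge ne^{(\theta+\beta\varphi)/n}$$
as measures on $U\setminus Z$. This holds on $U$, because the left side is a positive measure and $Z$ is a null set. Let $\varphi_\epsilon\ge\varphi$ be the convolution of $\varphi$ with a radial mollifier of radius $\epsilon$. By Jensen's inequality, ${\rm tr}(S\,\ddb\varphi_\epsilon)\ge ne^{(\theta+\beta\varphi)/n}$ pointwise. In view of (\ref{limit}), this gives $\Delta\varphi_\epsilon\ge n$ on $\Omega\setminus Z$.

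Choose $c>0$ with $c|w(z^2-\nu w)|\le1$ on $U$. For $\delta>0$ and $\ell'<\ell$ put
$$v=\epsilon^{-2}(\varphi_\epsilon-\varphi)+\delta\log\big(c|w(z^2-\nu w)|\big),\qquad\zeta=\ell'-\varphi.$$
Then $\Delta v\ge0$ on $\Omega\setminus Z$, and $E=\{v\ge0,\zeta\ge0\}$ is a compact subset of $\Omega\setminus Z$. If $\eta\ge0$ is a test function on $U$ equal to $1$ on $\pi^{-1}(W')$, then
$$\int_Ev\le\epsilon^{-2}\int\varphi(\eta_\epsilon-\eta)\le C.$$
Here and in this step $C$ does not depend on $\epsilon$ or $\delta$. On a closed ball containing $U$, choose a smooth $f>0$ with $f^2\ge v$ on $E$ and $\|f\|_{L^2}\le C$. Let $\Psi$ be given by (R2) and put $F=-\frac12\log(1-\Psi)$. Then $|F|\le C$, and on $E$,
$$\Delta F=\frac{\Delta\Psi}{2(1-\Psi)}+2|\partial F|^2\ge C^{-1}v^{\frac1{2n}}+2|\partial F|^2.$$
At a positive maximum of $v\zeta^{4n}e^F$ on $E$, we have $\partial\log v=-4n\,\partial\log\zeta-\partial F$. So $\Delta\log v\ge-2|\partial F|^2-C\zeta^{-2}$, and
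$$0\ge\Delta(\log v+4n\log\zeta+F)\ge C^{-1}v^{\frac1{2n}}-C\zeta^{-2}.$$
It follows that $v\zeta^{4n}\le C$ on $E$. We let $\delta\to0$ and then $\epsilon\to0$. Since $\epsilon^{-2}(\varphi_\epsilon-\varphi)$ tends to a positive multiple of the Euclidean Laplacian of $\varphi$, this Laplacian is bounded on every set $\{\varphi<\ell''\}$ with $\ell''<\ell$.

By (R1), $\varphi$ is smooth and strictly psh on $\Omega$. By (\ref{limit}), $\min(\varphi,\ell-\frac14)$ has bounded Euclidean gradient on $U\setminus Z$. At a point of $Z$ the value of $\varphi$ is its upper limit from $U\setminus Z$. Therefore $\min(\varphi,\ell-\frac14)$ is continuous on $U$.

\textbf{Expansion at the origin:} By $(*)$ and the invariance of $\varphi_m$, near the origin $\varphi$ is a function of $\pi(z,y)$ which is unchanged by permutations of the $s_i$ and by $(z,w)\mapsto(\bar\varsigma z,\varsigma w)$, $\varsigma^3=1$. Since $k\ge3$, the only $\mathbb T$-invariant monomials in $y,\bar y$ of degree at most two are $1$ and the $|y_i|^2$. Hence there are $\lambda_1,\lambda_2>0$ such that, with $c_0=\varphi(0)\le\ell-\frac12$ and $Q=\lambda_1|z|^2+\lambda_2\sum s_i^2$,
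\begin{equation}\label{taylor}
\varphi=c_0+Q+O(Q^{3/2}),\qquad\lambda_1\lambda_2^k=e^{\theta+\beta c_0}.
\end{equation}
Choose $\epsilon_1<\frac18$ such that the subset $\{Q\le\epsilon_1\}$ of the model space lies in $\pi^{-1}(W_0)$, and on it
\begin{equation}\label{near}
|\varphi-c_0-Q|\le\tfrac1{100}Q,\qquad|\partial\varphi|^2\le2Q.
\end{equation}
We must transfer (\ref{near}) to $\varphi_m$, including the region where $wh$ is small.

\textbf{Non-concentration:} Let $O_m\subset\{\varphi_m<\ell-\frac14\}$ be open sets. Let $f_m$ be continuous on $\overline{O_m}$ with $f_m\le0$ on $\partial O_m$, and smooth with $\Delta f_m\ge-C$ off an algebraic hypersurface. Suppose that $f_m\le o(1)$ on $O_m\cap\{|wh|\ge\delta\}$ for each $\delta>0$. We claim that
\begin{equation}\label{noncon}
f_m\le o(1)\qquad\text{on }O_m.
\end{equation}
Indeed, by (\ref{barrier-est}) and the arithmetic-geometric mean inequality,
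\begin{equation}\label{lap-barrier}
\Delta\varrho_{\sigma_m}\ge c\,(\Pi|h|)^{-\frac1{8kn}}.
\end{equation}
Given $\epsilon>0$, we can therefore choose $\delta$ such that $f_m+\epsilon\varrho_{\sigma_m}$ is subharmonic on $O_m\cap\{|wh|<\delta\}$ for large $m$. Here we use that hypersurfaces are removable for continuous subharmonic functions. The $\varrho_{\sigma_m}$ are uniformly bounded on $U_m$, so the maximum principle gives $f_m\le C\epsilon+o(1)$. This proves the claim.

\textbf{Estimate of $\varphi_m$:} On $U\cap\{z=w=0\}$ some $y_i$ vanishes, so $\varphi$ is unchanged when $y$ is multiplied by a complex number of modulus one. Hence $\varphi$ is nondecreasing along the rays of this star-shaped set. So $\varphi-c_0\ge\frac{99}{100}\epsilon_1$ at its points with $Q\ge\epsilon_1$. By the continuity of $\min(\varphi,\ell-\frac14)$ and the compactness of $W'$, there is $\delta_1>0$ with
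\begin{equation}\label{fibre}
\varphi-c_0\ge\epsilon_1/2\qquad\text{on }U\cap\{Q\ge\epsilon_1,\ |z|^2+|w|^2\le2\delta_1\}.
\end{equation}
Take a smooth function $\chi_1$ on $[0,\infty)$ such that $\chi_1(t)=t$ for $t\le1$, and $t\chi_1'(t)$ is nondecreasing, bounded and at most $t$. As $\log Q$ is psh, so is $\epsilon_2\chi_1(Q/\epsilon_2)$. Fix $\epsilon_2<\epsilon_1$ so small that this function is at most $\epsilon_1/2$ on $W$, and that for large $m$,
$$\{Q\circ\pi_m\le\epsilon_2\}\subset\pi_m^{-1}(W_0)\cap\{|z|^2+|w|^2<\delta_1\}.$$
Let $\xi(z,w)\ge0$ be smooth, equal to $0$ for $|z|^2+|w|^2\le\delta_1$, and equal to $2K+1$ for $|z|^2+|w|^2\ge2\delta_1$. Put
$$\Theta=c_0+\tfrac{99}{100}\,\epsilon_2\chi_1(Q/\epsilon_2)-\xi.$$
Then $\Theta<\ell-\frac14$ on $W$. By (\ref{near}) and (\ref{fibre}), $\Theta\le\varphi$ on $U$.

We apply (\ref{noncon}) to $f_m=\Theta-\varphi_m$ on $O_m=\{\varphi_m<\ell-\frac14\}$. The bounds for $|\partial z|,|\partial w|$ give $\Delta f_m\ge-C$, and $(*)$ gives the hypothesis on $\{|wh|\ge\delta\}$. Thus $\varphi_m\ge\Theta-o(1)$ on $U_m$. An upper bound follows from Lemma \ref{shilov}, Hartogs' lemma and (\ref{near}). Together they give
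\begin{equation}\label{C0}
|\varphi_m-c_0-Q|\le\tfrac1{100}Q+o(1)\qquad\text{on }\{Q\circ\pi_m\le\epsilon_2\}.
\end{equation}

\textbf{Estimate of the gradient:} Let $\xi_1\ge0$ be smooth, equal to $0$ on $(-\infty,\epsilon_2/4]$, and equal to $K$ on $[\epsilon_2/2,\infty)$. On $O_m=\{Q\circ\pi_m<\epsilon_2\}$ consider
$$f_m=|\partial\varphi_m|^2-4(\varphi_m-c_0)-\xi_1(\varphi_m-c_0).$$
Since $\Delta\varphi_m$ is constant, the Bochner formula and (a) give $\Delta f_m\ge-C$. The other hypotheses of (\ref{noncon}) follow from (\ref{C0}), (\ref{near}) and $(*)$. Hence
\begin{equation}\label{C1}
|\partial\varphi_m|^2\le4.04\,Q+o(1)\qquad\text{on }\{Q\circ\pi_m\le\epsilon_2/8\}.
\end{equation}

Now put $a^*=-\frac k2\log\lambda_2$ and $b^*=-\frac12\log\lambda_1$. Then $\rho_{\sigma_m'}^2=e^{2L}Q$. We have $\nu_m'=\nu_me^{-(k-2)L+a^*-2b^*}\le1$ for large $L$, and $\tau_m'\to0$. So $\sigma_m'$ is a chart. The two inequalities required of a standard function follow from (\ref{C0}) and (\ref{C1}). The new constants in (\ref{MA}) are $\beta_m'=e^{-2L}\beta_m$ and
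$$\theta_m'=\theta_m+\beta_m\varphi_m(0)-\log(\lambda_1\lambda_2^k)+o(1),$$
which tends to $0$ by (\ref{taylor}).
\end{proof}

\section{Chains of charts}

In this section, we iterate Proposition \ref{compact}. Let $\gamma$ be as in Theorem \ref{main}. Put $\Lambda_+=2^{1/\gamma}$ and choose $\Lambda_-$ with
$$2<\Lambda_-<\frac{2k-1}{k-2}<\Lambda_+.$$
Fix $\epsilon_0\in(0,\frac12)$ such that $\Lambda_-<\frac{2k'-1}{k'-2}<\Lambda_+$ whenever $|k'-k|\le\epsilon_0$.

\begin{lem}\label{step}
There are positive constants $\tau_0<\tau_1$, $C_0$, $a_0$, $\kappa_0$, where $\tau_1$ may be taken arbitrarily small, with the following property. Let $\kappa\le\kappa_0$, and let $\varphi$ be standard in $\sigma=(j,a,b)$ with $j\ge1$, $a\ge a_0$ and $\tau\le\tau_1$. Then for some $L\in[1,C_0]$ the function $e^{2L}\varphi$ is standard in a chart $\sigma'=(j',a',b')$ with $\tau'\le\tau_1$ and $D_{\sigma'}\subset D_\sigma$, such that
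\begin{itemize}
\item[(i)] if $\tau\le\tau_0$, then $j'=j$, $1\le b-b'\le C_0$ and $\big|\frac{a-a'}{b-b'}-k\big|\le\epsilon_0$;
\item[(ii)] if $\tau>\tau_0$, then $j'=j-1$ and $|a'-2a|+|b'-a|\le C_0$.
\end{itemize}
\end{lem}

\begin{proof}
We first claim that for some $C_1$ the conclusion of case (i) holds, with $C_1$ in place of $C_0$ and without the bound on $\tau'$, whenever $a\ge C_1$ and $\tau,\kappa\le1/C_1$. If not, counterexamples with $C_1=m$ give a degenerating sequence. Put $q=|z|^2+\sum s_i^2$ and
\begin{equation}\label{W}
\begin{gathered}
W=\{q<0.95,\ |w|<2\},\qquad W'=\{q\le0.92,\ |w|\le\tfrac32\},\\
W_0=\{q<0.1,\ |w|<1\},\qquad\ell=0.8.
\end{gathered}
\end{equation}
On $U_m$ we have $|w|\le1+o(1)$, by Lemma \ref{henon}(i). So Proposition \ref{compact} applies. Its conclusion, for a fixed large $L$, is a contradiction. Now take any sufficiently small $\tau_0\le1/C_1$ and put $\tau_1=e^{2(k+1)C_1}\tau_0$. Then $\tau'\le\tau_1$ in case (i).

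If (ii) fails for all choices of $C_0,a_0,\kappa_0$, there are counterexamples with $C_0=m$, $a_m\to\infty$, $\kappa_m\to0$ and $\tau_m\to\tau_\infty\in[\tau_0,\tau_1]$. The charts $\tilde\sigma_m=(j_m-1,2a_m,a_m)$ form a degenerating sequence, since $\tilde\tau_m=e^{-3a_m}$ and $\tilde\nu_m=1$. Their coordinates are
$$\tilde z=w,\qquad\tilde w=w^2-\tau_mz,\qquad\tilde s_i=s_i^2.$$
Therefore $\rho_{\sigma_m}^2=\tau_m^{-2}|\tilde z^2-\tilde w|^2+\sum\tilde s_i$. As $b_m-2a_m$ is bounded, so is $\log(I_{\tilde\sigma_m}/I_{\sigma_m})$. Hence Proposition \ref{compact} applies in the charts $\tilde\sigma_m$, with the sets (\ref{W}) defined by the function $q=\tau_\infty^{-2}|z^2-w|^2+\sum s_i$ on $\mathcal E$. Again we get a contradiction.
\end{proof}

To start the iteration we use the following case of a theorem of Cheng and Yau \cite[Section 4]{CY2}.

\smallskip
(R3) Let $\mathbb B=\{|x|<R_0\}$ and $f\in C^\infty(\overline{\mathbb B})$. There is a unique smooth solution of $\det(\ddb\phi)=e^{\phi+f}$ on $\mathbb B$ such that $\phi+(n+1)\log(R_0^2-|x|^2)$ is bounded and $\sqrt{-1}\ddb\phi$ is uniformly equivalent to the Bergman metric.

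\smallskip
For fixed $J$, we write $\varrho_A$ and $\MA_A$ for the objects attached to the chart $(J,A,A)$.

\begin{lem}\label{start}
After increasing $C_0,a_0$ and decreasing $\kappa_0$, the following holds for all $\kappa\le\kappa_0$, $J\ge1$ and $A_1>a_0$. There is a family of smooth functions $\phi_A$, $A\in[a_0,A_1]$, on a fixed ball, continuous in $A$ in the $C^2_{\rm loc}$ topology, such that
$$\phi_A(0)=0,\qquad\det(\ddb\phi_A)=c_Ae^{\phi_A-u}\quad\text{on }\{\varrho_A<1\},$$
with constants $c_A>0$. For each $A$ there is $L\in[1,C_0]$ such that $e^{2L}\phi_A$ is standard in a chart $\sigma=(J,a,b)$ satisfying
\begin{equation}\label{first}
A-C_0<a,b<A,\qquad\tau\le\tau_1,\qquad D_\sigma\subset\{\varrho_A<1\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu\ge10$ be a dimensional constant, to be fixed below. Choose a ball $\mathbb B$ containing all the sets $\{\varrho_A\le2\}$. Let $v_A$ be the convolution of a large multiple of $\max(\varrho_A-1-\frac1{2\mu},0)$ with a radial mollifier of small radius. It is smooth, nonnegative, invariant and psh, and it depends continuously on $A$. We can arrange that $v_A=0$ on $\{\varrho_A\le1\}$, and that $v_A$ is as large as we wish on $\mathbb B\cap\{\varrho_A\ge1+\frac1\mu\}$.

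Let $\phi$ be the solution of
$$\MA_A(\phi)=e^{\phi-v_A}$$
given by (R3), and put $\phi_A=\phi-\phi(0)$. By uniqueness $\phi$ is invariant. Its metric is complete and $\Ric\ge-\omega$.

\textbf{Lower bound:} For $\mu'\in\{1,\mu\}$ put
$$\underline\phi=\mu'(\varrho_A-1)+n\log\mu'-C_2+|x|^2/R_0^2.$$
On $\{\varrho_A\le1+\frac1\mu\}$, Lemma \ref{barrier} gives $\MA_A(\underline\phi)\ge c\mu'^n\ge e^{\underline\phi}$ for a suitable $C_2=C_2(n)$. On the rest of $\mathbb B$ we have $\det(\ddb\underline\phi)\ge R_0^{-2n}$, and we take $v_A$ so large that $\MA_A(\underline\phi)\ge e^{\underline\phi-v_A}$ there.

Let $P\not\equiv0$ be a polynomial vanishing where $\varrho_A$ is not smooth, with $|P|\le1$ on $\mathbb B$. The function $\phi-\underline\phi-\delta\log|P|$ attains its minimum at a smooth point. There $\MA_A(\phi)\ge\MA_A(\underline\phi)$, so the minimum is nonnegative. Letting $\delta\to0$, we get
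\begin{equation}\label{lower}
\phi\ge-1-C_2,\qquad\phi\ge\mu(\varrho_A-1)+n\log\mu-C_2.
\end{equation}

\textbf{Gradient and continuity:} For suitable dimensional constants $C_3$ and $c_n$, the function $\phi+C_3-c_nt^2$ is harmonic on the product $\mathbb B\times\mathbb R$ and positive for $|t|\le1$. The gradient estimate for positive harmonic functions \cite{CY1} gives
\begin{equation}\label{grad}
|\partial\phi|\le C(n)(\phi+C_3).
\end{equation}
By the Omori-Yau maximum principle, two solutions in (R3) differ by at most the supremum of the difference of their data $f$. So $\phi$ depends continuously on $A$ in the uniform norm. By (\ref{grad}), Lemma \ref{schwarz} applied to the Euclidean coordinates, and (R1), the family is locally bounded in $C^{2,\alpha}$. Hence it is continuous in $C^2_{\rm loc}$.

\textbf{The first chart:} Consider any sequence $\phi_m$ of such solutions with $A_m\to\infty$ and $\kappa_m\to0$, the $J_m$ being arbitrary. The charts $(J_m,A_m,A_m)$ are degenerating. Where $\pi_m$ is bounded, $\varrho_{A_m}$ differs by $o(1)$ from
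$$\varrho_\infty=|z|^2+|w|^2+\sum s_i+|w|+2|z|.$$
Take a closed ball $\{|q-q_0|\le\delta\}$ in the subset $\{\varrho_\infty<1,\ w\ne0\}$ of the model space. On it, (\ref{pull}) and (\ref{u-chart}) give $\det(\ddb(\phi_m\circ\Phi_m))\ge ce^{\phi_m\circ\Phi_m}$ for large $m$. Comparison with $-(n+1)\log(\delta^2-|q-q_0|^2)$ yields $\phi_m(\Phi_m(q_0))\le C(n,\delta)$. By Lemma \ref{shilov} and a finite covering, for each $t<1$ and large $m$,
$$\phi_m\le C_4(n,t)\qquad\text{on }\{\varrho_\infty\le t\}.$$
The constant $C_4$ does not depend on $\mu$. So we may fix $\mu$ at the outset such that
$$\ell=n\log\mu-C_2-3\ge C_4(n,\tfrac14)+1.$$
By (\ref{lower}) and (\ref{grad}), Proposition \ref{compact} applies with
$$W=\{\varrho_\infty<1-\tfrac1\mu\},\quad W'=\{\varrho_\infty\le1-\tfrac2\mu\},\quad W_0=\{\varrho_\infty<\tfrac14\}.$$
The last assertion of the lemma now follows by contradiction, as in Lemma \ref{step}.
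\end{proof}

From now on $\kappa\le\kappa_0$ is fixed. We take $\tau_1$ small in terms of $n$, and then $a_0$ large in terms of all the other constants.

A \emph{chain} for $\phi_A$ is a finite sequence of pairs $(\sigma,t)$, with $\phi_A/t$ standard in $\sigma$, having the following properties. The first pair satisfies (\ref{first}) and $t=e^{-2L}$, $L\in[1,C_0]$. Each later pair $(\sigma',e^{-2L}t)$ is related to the preceding pair $(\sigma,t)$ as in Lemma \ref{step}. The chain stops as soon as $j=0$ or $a\le a_0$. It is of the \emph{first kind} if it ends with $j=0$, and of the \emph{second kind} if it ends with $a\le a_0$. We call $j$ the level of a chart. By Lemmas \ref{step} and \ref{start}, every $\phi_A$ has a chain, since each step lowers either $j$ or $b$ by at least $1$. All charts of a chain have $a\ge a_0-(k+1)C_0$.

Let $(j,\hat a,\hat b)$ be the first chart of level $j$ in a chain, and let $(j,a,b)$ be a later one. By Lemma \ref{step}(i),
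\begin{equation}\label{slope}
\hat a-a=k'(\hat b-b)\qquad\text{for some }k'\text{ with }|k'-k|\le\epsilon_0.
\end{equation}
Since $\hat b\ge\hat a/2$ and $b\le2a$, this implies
\begin{equation}\label{comparable}
c(n)\,\hat a\le a\le\hat a.
\end{equation}
If the chain passes from level $j$ to level $j-1$, let $\alpha_j$ be the last value of $a$ at level $j$. The last value of $b$ at level $j$ is then $2\alpha_j+O(1)$. If $j<J$, we also have $(\hat a,\hat b)=(2\alpha_{j+1},\alpha_{j+1})+O(1)$. So (\ref{slope}) becomes $(k'-2)\alpha_{j+1}=(2k'-1)\alpha_j+O(1)$. As $a_0$ is large,
\begin{equation}\label{growth}
\Lambda_-\le\alpha_{j+1}/\alpha_j\le\Lambda_+.
\end{equation}

A chain might reach level $0$ with $a$ very large, or stop at a very high level. We avoid both possibilities by varying $A$. For this we have to compare different chains.

\begin{lem}\label{compare}
Let $(\sigma,t)$ and $(\sigma',t')$ belong to chains for the same $\phi_A$. If $t\le t'$, then
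$$2^ja\le2\cdot2^{j'}a',\qquad2^{-j}b\le2\cdot2^{-j'}b'.$$
\end{lem}

\begin{proof}
Fix $\delta_0>0$ with $\delta_0^2+k(2\delta_0)^{2/k}\le\frac14$. By the choice of $\tau_1$ and $a_0$, Lemma \ref{henon}(i) holds with $K=3$ and $\delta=\delta_0/2$ in both charts. In the chart $\sigma$ consider the path $z=-w=s\delta_0$, $0\le s\le1$, along which $x_1=\dots=x_k$ is a continuous $k$-th root of $p_0$. It starts at the origin and lies in $\{\rho_\sigma\le\frac12\}$. So $\phi_A<0.35\,t$ along it. Since $\phi_A>0.9\,t'$ on $\{\rho_{\sigma'}=1\}$, the path stays in $D_{\sigma'}$.

At its end point, $\Pi\ge\delta_0/2$ and $h\ge\delta_0^2$ in the chart $\sigma$. Using (\ref{G-chart}) in both charts, we get there
$$2^j(a-C)\le\log|p_0|\le2^{j'}a',\qquad2^{-j-1}(b-C)\le G\le2^{-j'-1}(b'+C).$$
The lemma follows, because $a_0$ is large.
\end{proof}

\begin{prop}\label{shoot}
For every $J\ge1$ there is a function $\phi_A$ as in Lemma \ref{start} which has a chain ending with $j\le5$ and $a\le8a_0$.
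\end{prop}

\begin{proof}
By (\ref{comparable}) and Lemma \ref{step}(ii), we can choose $A_1$, depending on $J$, so that every chain for $\phi_{A_1}$ is of the first kind. By (\ref{first}), every chain for $\phi_{a_0}$ is of the second kind. The inequalities involving $A$ or $\phi_A$ in the definition of a chain are strict. So a chain for $\phi_A$ is also a chain for all nearby parameters. As $[a_0,A_1]$ is connected, some $\phi_A$ has a chain of each kind.

Let $((0,a,b),t)$ be the last pair of the chain of the first kind. Suppose that the last pair $(\sigma',t')$ of the other chain has $t'\ge t$. Then Lemma \ref{compare} gives $a\le2b\le4b'\le8a_0$, and the first chain is the required one.

Otherwise, put the initial pair of the first chain in front of the second chain. In the resulting list there are consecutive pairs $(\sigma',t')$, $(\sigma'',t'')$ with $t'\ge t>t''$. They satisfy $a'\le2a''$. By Lemma \ref{compare},
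$$2^{j''}a''\le2a\le4b\le8b'\le16a'\le32a''.$$
Hence $j''\le5$, and the second chain is the required one.
\end{proof}

\section{Decay of scalar curvature}

In this section, we let $J\to\infty$ and estimate the scalar curvature of the limit. As in \cite{DZ}, we use the following lower bound for Green's function \cite[Lemma 1.1]{NST}.

\smallskip
(R4) On a complete non-compact manifold with nonnegative Ricci curvature, the Dirichlet Green's function $\Gamma$ of $B_r(X)$ satisfies
$$\Gamma(X,Y)\ge c\int_{d(X,Y)}^r\frac{s\,{\rm d}s}{\vol(B_s(X))}\qquad\text{for }Y\in B_{r/5}(X),$$
where $c>0$ depends only on the dimension.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Existence:} For each $J$ take the function $\phi_A$ and the chain of Proposition \ref{shoot}. Number the chain from its end, as $(\sigma_i^J,t_i^J)$, $i=0,1,\dots$, and put
$$\psi_J=\phi_A/t_0^J,\qquad T_i^J=t_i^J/t_0^J.$$
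The chain has at least $J-5$ steps, so $t_0^J\to0$. On each $D_{\sigma_i^J}$,
$$\det(\ddb\psi_J)=c_J\,e^{t_0^J\psi_J-u}.$$
Here $\log c_J$ is bounded, because $\psi_J$ is standard in the bounded chart $\sigma_0^J$. Evaluating (\ref{MA}) for $\psi_J/T_i^J$ at the origin, we see that $n\log T_i^J-\log I_{\sigma_i^J}$ is bounded. Omitting the index $J$, we get from this, (\ref{comparable}) and (\ref{growth}),
\begin{equation}\label{sizes}
C^{-1}\Lambda_-^{j_i}\le a_i,\ b_i,\ 1+\log T_i\le C\Lambda_+^{j_i},\qquad e^2\le T_{i+1}/T_i\le C.
\end{equation}
In both cases of Lemma \ref{step} we also have
\begin{equation}\label{increment}
|2^{-j_{i+1}}b_{i+1}-2^{-j_i}b_i|\le C2^{-j_i}.
\end{equation}
The constants do not depend on $i$ or $J$. Along a diagonal subsequence, $\sigma_i^J\to\sigma_i$ and $T_i^J\to T_i$ for every $i$. The limits satisfy (\ref{sizes}) and (\ref{increment}), and so $j_i\to\infty$.

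On a fixed compact subset of $\C^n$ we have $\log M_{j+1}\le C2^j$. Since $\Lambda_->2$, this set lies in $\{\rho_{\sigma_i^J}\le\frac12\}$ for some $i$ and all large $J$. Apply Lemma \ref{schwarz} in $D_{\sigma_i^J}$ to the Euclidean coordinates, with $\zeta=0.9-\psi_J/T_i^J$. Together with the equation, it shows that the metrics $\sqrt{-1}\ddb\psi_J$ are locally uniformly equivalent to the Euclidean one. By (R1), a subsequence of $\psi_J$ converges in $C^\infty_{\rm loc}(\C^n)$ to a strictly psh function $\psi$ with
$$\det(\ddb\psi)=c_\infty e^{-u}.$$
A final rescaling makes $c_\infty=1$ and changes only the constants in the theorem. The metric $\omega=\sqrt{-1}\ddb\psi$ has $\Ric(\omega)=\sqrt{-1}\ddb u$, which is nonnegative and not identically zero.

\textbf{Completeness:} On $\{\rho_{\sigma_i}<1\}$ we have
\begin{equation}\label{final}
|\psi/T_i-\rho_{\sigma_i}^2|\le\tfrac1{10},\qquad|\partial\psi|^2\le5T_i,\qquad|\log\MA_{\sigma_i}(\psi/T_i)|\le1.
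\end{equation}
Along a curve from the origin to $\{\rho_{\sigma_i}=\frac12\}$, the function $\psi$ increases by at least $0.15\,T_i$. Hence there is $c(n)>0$ such that
\begin{equation}\label{balls}
\overline{B_{r_i}(0)}\subset\{\rho_{\sigma_i}<\tfrac12\},\qquad r_i=c(n)\sqrt{T_i}.
\end{equation}
These balls are compact and $r_i\to\infty$. So $\omega$ is complete.

\textbf{Growth of the Ricci potential:} We claim that for some $\delta>0$ independent of $i$, there is a point $X_i\in\overline{B_{r_i}(0)}$ at which $\Pi|h|\ge\delta$ in the chart $\sigma_i$. If there is no such point, then as in (\ref{lap-barrier}),
$$\Delta\varrho_{\sigma_i}\ge c\,\delta^{-\frac1{8kn}}r_i^{-2}$$
on the ball, in the sense of distributions. Let $d$ be the distance from the origin. By the Laplacian comparison theorem, $\varrho_{\sigma_i}-c'\delta^{-1/(8kn)}d^2/r_i^2$ is subharmonic there. It is nonnegative at the origin and at most $C-c'\delta^{-1/(8kn)}$ on the boundary. For small $\delta$ this is impossible, and the claim follows.

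Put $\bar u(r)=\max_{\overline{B_r(0)}}u$. By (\ref{balls}), the claim and (\ref{u-chart}),
$$|\bar u(r_i)-\kappa\chi(2^{-j_i-1}b_i)|\le C2^{-j_i}.$$
Then (\ref{increment}) gives $\bar u(r_{i+1})-\bar u(r_i)\le C2^{-j_i}$. Let $r_i\le r<r_{i+1}$. Since $r_{i+4}\ge e^3r_{i+1}>11r$, we obtain
\begin{equation}\label{osc}
\bar u(11r)-\bar u(r)\le C2^{-j_i}.
\end{equation}

\textbf{Average of the scalar curvature:} The scalar curvature is a fixed multiple of $\Delta u$. Choose $X\in\overline{B_r(0)}$ with $u(X)=\bar u(r)$, and let $\Gamma$ be the Dirichlet Green's function of $B_{10r}(X)$. By (R4) and volume comparison, $\Gamma(X,\cdot)\ge cr^2/\vol(B_r(0))$ on $B_r(0)$. Green's formula and (\ref{osc}) give
$$\frac{r^2}{\vol(B_r(0))}\int_{B_r(0)}R\,{\rm dv}\le C\int_{B_{10r}(X)}\Gamma(X,\cdot)\,\Delta u\,{\rm dv}\le C\big(\bar u(11r)-\bar u(r)\big)\le C2^{-j_i}.$$
By (\ref{sizes}), $\log r\le C\Lambda_+^{j_i}=C2^{j_i/\gamma}$. This proves (\ref{main-decay}).

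\textbf{Volume growth:} Consider the indices $i$ with $j_{i+1}=j_i+1$. By Lemma \ref{step}(ii), the parameter $\tau$ of $\sigma_i$ tends to $0$ along them. By (\ref{final}), the estimate (\ref{equiv}) applies to $\psi/T_i$, with the sets (\ref{W}). At $X_i$ we have $\psi/T_i\le0.35$, and $|wh|\ge\delta/2$ for large $i$. Write $X_i=\Phi_{\sigma_i}(q_i)$. By (\ref{equiv}) and the gradient bound, $\Phi_{\sigma_i}^*\omega/T_i$ is uniformly equivalent to $\omega_E$ on a ball of fixed small radius about $q_i$, and the image of this ball lies in $B_{2r_i}(0)$. Since $\Phi_{\sigma_i}$ is $2^{j_i(k-1)}$-to-one,
$$\vol(B_{2r_i}(0))\ge c\,2^{-j_i(n-2)}r_i^{2n}.$$
There is such an index at every large level. By the Bishop-Gromov theorem, it follows that $\vol(B_r(0))\ge c\,2^{-j_i(n-2)}r^{2n}$ for every $i$ and $r_i\le r<r_{i+1}$. Finally $2^{j_i}\le\Lambda_-^{j_i}\le C\log r$ for large $r$, by (\ref{sizes}). This proves (\ref{main-vol}) and finishes the proof.
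\end{proof}

\end{document}
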